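\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[noend,linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\SetKwInput{Output}{Output}
\DontPrintSemicolon

\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Peel}{Peel}
\DeclareMathOperator{\poly}{poly}

\title{A Simple Additive PTAS for Supermodular Contracts Based on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A principal motivates a team of agents by promising each of them a share of the reward. We consider the case where the agents are the vertices of a graph, and the reward is proportional to the number of edges spanned by the agents who work. Pashkovich and Skitsko~\cite{PS} proved that the principal's problem has an additive PTAS for arbitrary costs.

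We give a short, self-contained proof of their theorem. Our algorithm is a knapsack-type dynamic program followed by greedy deletion of agents. It is deterministic, and the proof needs no linear programs, rounding or tail bounds.
\end{abstract}

\section{Introduction}

Contract theory asks how to pay for work when only its outcome can be observed. When the work is done by a team, the payment that an agent demands depends on who else works, and so choosing the team becomes a combinatorial optimization problem.

Deo-Campo Vuong, Dughmi, Patel and Prasad~\cite{DDPP} studied this problem when the reward counts the edges between working agents. They ruled out a finite multiplicative approximation and an additive FPTAS, assuming $\mathcal P\neq\mathcal{NP}$, and gave an additive PTAS for equal costs. Pashkovich and Skitsko~\cite{PS} extended the PTAS to arbitrary costs.

The difficulty with arbitrary costs comes from agents of small degree, whose payments are sensitive to small changes in the team. To handle them, \cite{PS} builds a structured solution in about $\log\log n$ rounds of raising costs and deleting agents, estimates degrees by sampling, and splits the agents into four classes. It then solves a linear program, modifies the fractional solution by a second deletion process, and rounds at random.

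In this paper we instead add a small multiple of $n$ to every degree, which removes the sensitivity, and we show that one greedy deletion process undoes this change at little loss. Besides being simpler, the resulting algorithm is deterministic, and its running time has the same form $n^{\poly(1/\varepsilon)}$.

\subsection{Related Work}

The multi-agent model comes from~\cite{BFN,DEFK}. For additive rewards there is an FPTAS, and for submodular rewards there is a constant factor approximation~\cite{DEFK}; see~\cite{FSS} for recent results on the classes in between.

The closest work to ours is~\cite{PS}, and we know of no other proof of its theorem. The idea of following a relaxed objective while deleting agents is from~\cite{DDPP}. The pseudo-core procedure of~\cite{PS} repeatedly deletes an agent maximizing $c_v/(\deg(v)(\deg(v)+1))$, and it is shown there that $\sum_v c_v/(\deg(v)+1)$ does not increase. Our deletion rule and the monotonicity argument in Lemma~\ref{lem:peel} are theirs, with the shift $1$ replaced by a shift linear in $n$. What we add is the observation that such a large shift is affordable, and that the deletion can then be used to repair the \emph{output} of an algorithm.

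The remaining tools are familiar from dense problems. Enumerating the intersection sizes of a solution with a few fixed sets is the method of Frieze and Kannan~\cite{FK}. Lemma~\ref{lem:profile} is a weak regularity statement in their sense. Neighbourhoods of random vertices are known to give such statements, see e.g.~\cite{Tao}, and our proof is the standard approximation of a Gram matrix by sampled rows~\cite{FKV,DKM}. We prove everything that we use.

\subsection{The Contract Design Setting}

The agents are the vertices of a simple graph $G=(V,E)$ with $|V|=n$. For $S\subseteq V$, let $E(S)$ be the set of edges with both ends in $S$. For every $v\in V$, whether in $S$ or not, let $\deg_S(v):=|N(v)\cap S|$. If the set of working agents is $S$, then the expected reward is
\[
 R(S):=|E(S)|\Big/\binom n2\,.
\]
As in~\cite{PS}, we write the cost of work for agent $v$ as $c_v/\binom n2$, where $c_v\geq0$.

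A linear contract promises agent $v$ a share $t_v\geq 0$ of the reward. An agent $v\in S$ is willing to work exactly when $t_v\deg_S(v)\geq c_v$. So the cheapest contract under which $S$ is an equilibrium has $t_v=c_v/\deg_S(v)$ for $v\in S$, and $t_v=0$ for $v\notin S$. Here $0/0:=0$, and $c/0:=\infty$ for $c>0$. The total \emph{payment} and the principal's expected utility are
\[
 P(S):=\sum_{v\in S}\frac{c_v}{\deg_S(v)}
 \qquad\text{and}\qquad
 g(S):=\bigl(1-P(S)\bigr)\,R(S)\,,
\]
where $g(S):=-\infty$ if $P(S)=\infty$. Let $OPT:=\max_{S\subseteq V}g(S)$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a graph, arbitrary nonnegative costs and $\varepsilon>0$, finds a set $S$ with $g(S)\geq OPT-\varepsilon$ using $n^{\poly(1/\varepsilon)}$ arithmetic operations on numbers of polynomial size. In particular, the problem has an additive PTAS for general costs.
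\end{theorem}

We fix an optimal set $S^*$ with $P(S^*)\leq1$. If $OPT>0$ then every optimal set has this property, and otherwise we take $S^*=\varnothing$. By rescaling $\varepsilon$, it is enough to achieve error $21\varepsilon$ when $1/\varepsilon$ is an integer and $\varepsilon\leq1/5$. Without trying to optimize exponents, we set
\[
 \tau:=\varepsilon^3n,\qquad k:=\varepsilon^{-36},\qquad
 W:=\{v\in V\,:\,c_v\leq2/\varepsilon^2\}\,.
\]
If $n<\varepsilon^{-3}$ we try all subsets of $V$. So from now on $1\leq\tau\leq n$.

\section{Overview and Intuition}

We look for a set whose payment is not much larger than that of $S^*$, and whose reward is not much smaller. There are two challenges.

\smallskip\noindent
\textbf{Challenge 1.} Methods for dense problems control degrees only on average, and only up to a small multiple of $n$. This says nothing about $P$, since a single agent of cost one and degree one takes the whole reward.
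\textbf{Our approach.} We compute payments as if each agent had $\tau$ extra neighbours. This underpays the agents, so at the end we repeatedly delete the most underpaid agent, until nobody is underpaid by more than $\varepsilon/n$. Each deletion saves at least as much as it adds to the payments of the neighbours. Few edges are lost, because a deleted agent has small degree or large cost, and the total cost is $O(n)$.

\smallskip\noindent
\textbf{Challenge 2.} The shifted payment is still not a linear function of the team.
\textbf{Our approach.} There are $k$ vertices whose degrees into any set approximately determine, on average, the degrees of all vertices into that set. We guess these vertices and their degrees. The sets that agree with the guess span nearly the same number of edges, and when costs are bounded the shifted payment is nearly linear on them. So it can be minimized by dynamic programming.

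\section{Formal Statements}

Define the \emph{shifted payment} of a set $S$ as
\[
 Q(S):=\sum_{v\in S}\frac{c_v}{\deg_S(v)+\tau}\ \leq\ P(S)\,,
\]
and the \emph{gap} of an agent $v\in S$ as
\[
 \gap_S(v):=\frac{c_v}{\deg_S(v)}-\frac{c_v}{\deg_S(v)+\tau}
 =\frac{\tau\,c_v}{\deg_S(v)\,(\deg_S(v)+\tau)}\,.
\]

\begin{definition}
The set $\Peel(S)$ is obtained from $S$ as follows. As long as some agent in the current set has gap larger than $\varepsilon/n$, delete an agent with the largest gap and recompute the gaps.
\end{definition}

The first lemma says that peeling turns a small shifted payment into a small true payment. The three lemmas of this section are proved in Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:peel}
Let $S\subseteq V$ satisfy $Q(S)\leq2$, and let $\bar S:=\Peel(S)$. Then
\begin{enumerate}[(i)]
 \item $\bar S\subseteq W$,
 \item $P(\bar S)\leq Q(S)+\varepsilon$,
 \item $|E(\bar S)|\geq|E(S)|-2\varepsilon n^2$.
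\end{enumerate}
\end{lemma}

For a tuple $U=(u_1,\dots,u_k)\in V^k$, define the \emph{profile} of a set $S\subseteq V$ as
\[
 p_U(S):=\bigl(\deg_S(u_1),\dots,\deg_S(u_k)\bigr)\in\{0,\dots,n-1\}^k\,.
\]
The next two lemmas say that for a suitable $U$ the profile nearly determines the degrees, and that we can optimize over the sets with a given profile.

\begin{lemma}\label{lem:profile}
There is $U\in V^k$ such that all $S,T\subseteq V$ with $p_U(S)=p_U(T)$ satisfy
\begin{equation}\label{eq:close}
 \sum_{v\in V}|\deg_S(v)-\deg_T(v)|\leq\varepsilon^9n^2\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:dp}
Given $U\in V^k$, a vector $b$ and weights $w_v$, $v\in W$, we can use $n^{O(k)}$ operations to find a set $T\subseteq W$ with $p_U(T)=b$ that minimizes $w(T):=\sum_{v\in T}w_v$, or to decide that no subset of $W$ has profile $b$.
\end{lemma}

\begin{algorithm}[h]
\caption{Additive PTAS}\label{alg:ptas}
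\For{all $U\in V^k$ and $b\in\{0,\dots,n-1\}^k$}{
 find any $Z\subseteq W$ with $p_U(Z)=b$; if there is none, skip this pair\;
 $w_v\gets c_v/(\deg_Z(v)+\tau)$ for all $v\in W$\;
 find $T\subseteq W$ with $p_U(T)=b$ that minimizes $w(T)$\;
 record $\Peel(T)$\;
}
\Output{a recorded set with the largest value of $g$}
\end{algorithm}

\subsubsection*{Proof of Theorem~\ref{thm:main}.}
Algorithm~\ref{alg:ptas} has $n^{2k}$ iterations. Each of them peels once and uses Lemma~\ref{lem:dp} twice, with zero weights to find $Z$. So it performs $n^{O(k)}$ operations. Every weight or payment that it computes is a sum of at most $n$ fractions of polynomial size.

Let $S':=\Peel(S^*)$. Since $Q(S^*)\leq P(S^*)\leq1$, Lemma~\ref{lem:peel} gives
\begin{equation}\label{eq:sprime}
 S'\subseteq W,\quad Q(S')\leq P(S')\leq P(S^*)+\varepsilon,\quad
 |E(S')|\geq|E(S^*)|-2\varepsilon n^2.
\end{equation}
Consider the iteration in which $U$ is the tuple from Lemma~\ref{lem:profile} and $b=p_U(S')$. It is not skipped, because $S'\subseteq W$. The sets $S'$, $Z$ and $T$ have the same profile, so~\eqref{eq:close} holds for any two of them.

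\smallskip\noindent
\textbf{Bound on the Payment.} Let $X$ be $S'$ or $T$. Since $X\subseteq W$, we have
\[
 |Q(X)-w(X)|\leq\sum_{v\in X}c_v\,\frac{|\deg_X(v)-\deg_Z(v)|}{\tau^2}
 \leq\frac2{\varepsilon^2}\cdot\frac{\varepsilon^9n^2}{\varepsilon^6n^2}=2\varepsilon\,.
\]
By the choice of $T$ and by~\eqref{eq:sprime},
\[
 Q(T)\leq w(T)+2\varepsilon\leq w(S')+2\varepsilon\leq Q(S')+4\varepsilon
 \leq P(S^*)+5\varepsilon\leq2\,.
\]
So Lemma~\ref{lem:peel} applies to $T$, and the recorded set $S'':=\Peel(T)$ satisfies $P(S'')\leq P(S^*)+6\varepsilon$.

\smallskip\noindent
\textbf{Bound on the Reward.} Double counting gives $\sum_{v\in S'}\deg_T(v)=\sum_{v\in T}\deg_{S'}(v)$. Hence
\[
 2|E(S')|-2|E(T)|=\sum_{v\in S'}\bigl(\deg_{S'}(v)-\deg_T(v)\bigr)
 +\sum_{v\in T}\bigl(\deg_{S'}(v)-\deg_T(v)\bigr)\,,
\]
which is at most $2\varepsilon^9n^2$ by~\eqref{eq:close}. Each of the two peelings loses at most $2\varepsilon n^2$ edges, so $|E(S'')|\geq|E(S^*)|-5\varepsilon n^2$. As $\binom n2\geq n^2/3$, we get $R(S'')\geq R(S^*)-15\varepsilon$.

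\smallskip\noindent
\textbf{Bound on the Utility.} Both $R(S'')$ and $1-P(S^*)$ lie in $[0,1]$. Therefore
\[
 g(S'')\geq\bigl(1-P(S^*)\bigr)R(S'')-6\varepsilon
 \geq\bigl(1-P(S^*)\bigr)R(S^*)-21\varepsilon=OPT-21\varepsilon\,,
\]
and the output is at least as good as $S''$.\qed

\appendix

\section{Appendix: Omitted Proofs}\label{sec:proofs}

\subsection{Profiles}

\subsubsection*{Proof of Lemma~\ref{lem:profile}.}
Let $a_v\in\{0,1\}^V$ be the characteristic vector of $N(v)$. Pick $u_1,\dots,u_k\in V$ independently and uniformly at random, and consider the $n\times n$ matrix
\[
 M:=\frac1n\sum_{v\in V}a_va_v^{\top}-\frac1k\sum_{j=1}^ka_{u_j}a_{u_j}^{\top}\,.
\]
Up to sign, each entry $M_{xy}$ is the deviation of an average of $k$ independent $0/1$ variables from its mean. So $\EE|M_{xy}|\leq(\EE M_{xy}^2)^{1/2}\leq k^{-1/2}=\varepsilon^{18}$. Fix an outcome $U$ for which $\sum_{x,y}|M_{xy}|\leq\varepsilon^{18}n^2$.

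Suppose that $p_U(S)=p_U(T)$, and let $z\in\{-1,0,1\}^V$ be the characteristic vector of $S$ minus that of $T$. Then $a_v^{\top}z=\deg_S(v)-\deg_T(v)$ for all $v$, and this number is zero for $v=u_1,\dots,u_k$. Thus
\[
 \frac1n\sum_{v\in V}\bigl(\deg_S(v)-\deg_T(v)\bigr)^2=z^{\top}Mz
 \leq\sum_{x,y}|M_{xy}|\leq\varepsilon^{18}n^2\,,
\]
and~\eqref{eq:close} follows by the Cauchy--Schwarz inequality.\qed

\subsubsection*{Proof of Lemma~\ref{lem:dp}.}
Write $W=\{v_1,\dots,v_m\}$. Let $F_i(b)$ be the least weight of a subset of $\{v_1,\dots,v_i\}$ with profile $b$, or $\infty$ if there is no such subset. Then $F_0(0)=0$, and $F_0(b)=\infty$ for $b\neq0$. Profiles add over disjoint unions, so
\[
 F_i(b)=\min\bigl\{F_{i-1}(b),\ w_{v_i}+F_{i-1}\bigl(b-p_U(\{v_i\})\bigr)\bigr\}\,.
\]
We fill in the $(m+1)n^k$ entries with $b\in\{0,\dots,n-1\}^k$, all other entries being infinite, and recover an optimal set by backtracking.\qed

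\subsection{Peeling}

\subsubsection*{Proof of Lemma~\ref{lem:peel}.}
(i) Degrees and $\tau$ are at most $n$. So every $v\in\bar S$ satisfies $\tau c_v/(2n^2)\leq\gap_{\bar S}(v)\leq\varepsilon/n$, which gives $c_v\leq2/\varepsilon^2$.

\smallskip\noindent
(ii) We first show that no deletion increases $Q$. Suppose that $v$ is deleted from the current set $X$, and write $d_u:=\deg_X(u)$ for $u\in X$. If $d_v=0$, then a nonnegative term disappears from $Q$ and no other term changes. Otherwise, the term that disappears is
\[
 \frac{c_v}{d_v+\tau}=d_v\cdot\frac{\gap_X(v)}\tau\,.
\]
The only other terms that change are those of the $d_v$ neighbours of $v$ in $X$. The term of such a neighbour $u$ grows by
\[
 \frac{c_u}{(d_u-1+\tau)(d_u+\tau)}\leq\frac{c_u}{d_u(d_u+\tau)}
 =\frac{\gap_X(u)}\tau\leq\frac{\gap_X(v)}\tau\,,
\]
because $\tau\geq1$ and $v$ has the largest gap. So $Q$ does not increase, and
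\[
 P(\bar S)=Q(\bar S)+\sum_{v\in\bar S}\gap_{\bar S}(v)\leq Q(S)+\varepsilon\,.
\]

\noindent
(iii) In the same notation, deleting $v$ loses $d_v$ edges. If $d_v>0$ then $\varepsilon/n<\gap_X(v)\leq\tau c_v/d_v^2$, so in all cases $d_v\leq\varepsilon n\sqrt{c_v}$. The denominators in $Q(S)$ are at most $2n$, so $\sum_{v\in S}c_v\leq2n\,Q(S)\leq4n$. By the Cauchy--Schwarz inequality, the total number of lost edges is at most
\[
 \varepsilon n\sum_{v\in S}\sqrt{c_v}\leq\varepsilon n\sqrt{n\cdot4n}=2\varepsilon n^2\,,
\]
as claimed.\qed

\begin{remark}
Although we do not need it, Lemma~\ref{lem:peel} also gives a near optimal set in which all degrees are linear in $n$. The existence of such a set was left unresolved in~\cite[Section~2]{PS}. Borrowing their device of raising costs, add $\varepsilon^4$ to every $c_v$. This increases $Q(S^*)$ by at most $\varepsilon^4n/\tau=\varepsilon$. Peeling $S^*$ with the raised costs therefore gives a set $\bar S$ with $P(\bar S)\leq P(S^*)+2\varepsilon$ for the original costs, and with $R(\bar S)\geq R(S^*)-6\varepsilon$. Hence $g(\bar S)\geq OPT-8\varepsilon$. By the stopping rule, every $v\in\bar S$ has $\tau\varepsilon^4/(2n\deg_{\bar S}(v))\leq\varepsilon/n$, that is, $\deg_{\bar S}(v)\geq\varepsilon^6n/2$.
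\end{remark}

\end{document}
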